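\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\divis}{div}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathrm N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Pat}{\mathcal S}
\newcommand{\Lam}{\Lambda}
\title[Even divisors and Tignol homology]{Even divisors and Tignol homology in transcendence degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}
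\begin{document}
\begin{abstract}
Let $Q$ be a quaternion division algebra and $L$ a triquadratic extension of a field of characteristic not two. Xu bounded the part of the first homology of Tignol's complex that is killed by the function field of the norm form of $Q$. The bound depends only on which subfields of $L$ split $Q$, and Xu showed that for each pattern of such subfields it is reached in transcendence degree at most two over $\Q$. We give a short proof of this theorem. The bound comes from decomposing a divisor on a conic over the seven biquadratic subfields. Equality comes from one example over a complete dyadic field, together with weak approximation. The fields obtained have transcendence degree at most one, which is best possible.
\end{abstract}
\maketitle

\section{Introduction}
In a biquadratic extension, a common norm from the quadratic subfields is a square times a norm from the top field. In a triquadratic extension this can fail, and the first homology of Tignol's complex measures the failure. Xu \cite{Xu} found the optimal bound for the part of this group that is killed by the function field of a quaternion norm form. Over how small a field can the bound be reached? We give a simpler proof of Xu's theorem, which also shows that transcendence degree one over $\Q$ is enough.

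All fields have characteristic different from two, except for residue fields. We follow the notation of \cite{Xu}. For a triquadratic extension $L/F$, let $V_L$ be the kernel of $F^\times/F^{\times2}\to L^\times/L^{\times2}$, an $\F_2$-space of dimension three. Its subspaces of dimension one and two are called lines and planes. A subspace $W$ corresponds to the subfield $F_W=F(\sqrt W)$ of $L$. Set
\[
 \A(L/F)=F^\times/F^{\times2}\N_{L/F}(L^\times),\qquad
 \Lam(L/F)=\{[c]\in\A(L/F):(d,c)=0\text{ for all }d\in V_L\}.
\]
Here $(d,c)\in\Br(F)$ is the quaternion symbol, which vanishes exactly when $c$ is a norm from $F(\sqrt d)$. If $E/F$ is linearly disjoint from $L/F$, then $\K(L/F;E)$ denotes the kernel of $\Lam(L/F)\to\Lam(LE/E)$.

The group $\Lam(L/F)$ is the first homology of the complex introduced in \cite{Tignol}; see Gille \cite[Proposition 3]{Gille}. Shapiro, Tignol and Wadsworth \cite[Section 5]{STW} used a dyadic valuation to show that it can be nonzero, and Jacob \cite{Jacob} gave further dyadic examples. Sivatski \cite[Section 5]{Siv} showed that its dimension is unbounded. Becher and Rasson \cite[Theorem II]{BR} recently made it nonzero for any given $L/F$ by a base extension of transcendence degree two.

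A \emph{pattern} in a three-dimensional $\F_2$-space $V$ is a set $\Pat$ of nonzero subspaces, possibly empty, such that $U\in\Pat$ and $U\subseteq W$ imply $W\in\Pat$. Let $S$ be the set of vectors spanning the lines of $\Pat$. Let $\T$ be the set of planes of $\Pat$, and let $\T_0$ consist of those planes of $\Pat$ which do not meet $S$. Put
\[
 b(\Pat)=\begin{cases}\max\{|\T|-1,0\}&\text{if }S=\varnothing,\\ |\T_0|&\text{if }S\ne\varnothing.\end{cases}
\]
We say that $W\subseteq V_L$ \emph{splits} a quaternion algebra $Q$ if $F_W$ does. The nonzero subspaces which split $Q$ form the \emph{pattern of $Q$ in $L$}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $L/F$ be triquadratic, and let $Q$ be a quaternion division algebra over $F$ with norm form $q$ and pattern $\Pat$ in $L$. Then $\dim_{\F_2}\K(L/F;F(q))\le b(\Pat)$.
\item For every pattern $\Pat$ in $V=\F_2^3$ there are $F$, $L$, $Q$ as in \textup{(1)} and an isomorphism $V\simeq V_L$ such that $Q$ has pattern $\Pat$ and $\dim_{\F_2}\K(L/F;F(q))=b(\Pat)$. The field $F$ is a number field if $b(\Pat)=0$, and a finite extension of $\Q(t)$ otherwise.
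\end{enumerate}
\end{theorem}

This is the main result of \cite{Xu}, Theorem 1.3 there, with transcendence degree one in place of two. The improvement settles a question left open in \cite[Remark 6.7]{Xu}.

\begin{corollary}\label{cor:least}
If $b(\Pat)>0$, the least transcendence degree of a finitely generated field $F/\Q$ realising $\Pat$ with equality is one. In particular, this holds for the largest possible kernel, $(\Z/2\Z)^6$.
\end{corollary}

Several ingredients come from earlier work. We take from \cite{Xu} the map $\theta$ and the comparison classes of Section~\ref{sec:even}, and the algebra of Section~\ref{sec:example}. We also take from it the plan of detecting one comparison at a time by relabelled copies of one example, with $p$-adic conditions to prevent unwanted splitting. The field extension in the example and the use of a dyadic valuation go back to \cite[Section 5]{STW}, and the class $[-x]$ to \cite[Remark 4]{Gille}. No result of \cite{Xu} is used in the proof of Theorem~\ref{thm:main} or Corollary~\ref{cor:least}.

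There are three simplifications. In Section~\ref{sec:even}, a decomposition of divisors over the biquadratic subfields replaces the finite lattice presentation and its case analysis. In Section~\ref{sec:example}, nonvanishing is read off from the residue of a norm, and no comparison class has to be evaluated. In Section~\ref{sec:sharp}, the copies of the example are placed at different valuations of one field and joined by weak approximation. This removes the Weil restrictions, the Bertini argument and the specialisation along a curve in \cite[Section 6]{Xu}, and it saves one transcendence degree.

\section*{AI Declaration}
This paper was written by Claude, an AI system made by Anthropic. No computer calculation was used.

\section{Even divisors and the upper bound}\label{sec:even}
Let $Q$ be a quaternion algebra over $F$ with norm form $q$, conic $C$ and pattern $\Pat$ in $L$. Write $G=\Gal(L/F)$ and $\N=\N_{L(C)/F(C)}$, and put
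\[
 J=\ker\bigl(\A(L/F)\longrightarrow\A(L(C)/F(C))\bigr).
\]
The quadric of $q$ is $C\times C$, so $F(q)$ is a rational function field in one variable over $F(C)$. Adjoining a variable is injective on $\A$, as one sees by taking leading coefficients. Hence
\begin{equation}\label{eq:KJ}
 \K(L/F;F(q))=J\cap\Lam(L/F).
\end{equation}

All divisors will be on $C_L$. A divisor is \emph{defined over} an intermediate field $M$ if it is invariant under $\Gal(L/M)$, that is, if it comes from $C_M$. We use three standard facts about conics:
\begin{itemize}
\item a divisor of degree zero defined over $M$ is the divisor of a function in $M(C)$;
\item a divisor of odd degree defined over $M$ exists only if $M$ splits $Q$, and then $C(M)\ne\varnothing$;
\item there is a divisor $H$ of degree two defined over $F$.
\end{itemize}

Call $D$ \emph{even} if all coefficients of $\sum_{g\in G}gD$ are even. A divisor defined over a proper subfield of $L$ is even. These divisors generate all the even ones.

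\begin{lemma}\label{lem:even}
Every even divisor is a sum $\sum_W D_W$ over the seven planes $W\subset V_L$, with $D_W$ defined over $F_W$.
\end{lemma}
\begin{proof}
The fields $F_W$ are the fixed fields of the seven involutions in $G$. We may assume that the divisor is supported on one $G$-orbit of closed points. If the orbit is not free, each of its points is fixed by an involution and we are done. If it is free, the divisor has even sum of coefficients. It is therefore an integral combination of divisors $P+P'$ with $P\ne P'$ in the orbit, because $P-P'=(P+P'')-(P'+P'')$ for any third point $P''$. Finally, $P+P'$ is fixed by the involution which carries $P$ to $P'$.
\end{proof}

Let $D$ be even of degree zero. Choose $f\in L(C)^\times$ and $h\in F(C)^\times$ with $\divis f=D$ and $\divis h=\frac12\sum_g gD$. Then $\N(f)/h^2$ is a constant, and we set
\[
 \theta(D)=[\N(f)/h^2]\in\A(L/F).
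\]
Since $f$ and $h$ are unique up to constants, $\theta$ is a well-defined homomorphism. Its image is $J$: a constant $c$ represents an element of $J$ exactly when $c=\N(f)/h^2$ for some $f$ and $h$, and then $\divis f$ is even. Moreover,
\begin{equation}\label{eq:proper}
 \theta(D)=1\quad\text{if $D$ has degree zero and is defined over a proper subfield $M$ of $L$.}
\end{equation}
Indeed, we may take $f\in M(C)$ and $h=\N_{M(C)/F(C)}(f)^{[L:M]/2}$.

For each $W\in\T$ choose $P_W\in C(F_W)$. The \emph{comparison} of $W,W'\in\T$ is
\[
 c_{W,W'}=\theta(P_W-P_{W'})\in J.
\]
By \eqref{eq:proper} it does not depend on the points chosen. Clearly $c_{W,W'}c_{W',W''}=c_{W,W''}$. Comparisons commute with restriction to any extension of $F$ linearly disjoint from $L$, since the same $f$ and $h$ can be used there.

\begin{proposition}\label{prop:generate}
The comparisons generate $J$, and $c_{W,W'}=1$ if both $W$ and $W'$ meet $S$.
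\end{proposition}
\begin{proof}
Let $D=\sum_W D_W$ be even of degree zero, decomposed as in Lemma~\ref{lem:even}, and put $n_W=\deg D_W$. The planes with $n_W$ odd lie in $\T$. Their number is even, since $\sum_W n_W=0$. Group them in pairs $(W,W')$, and for each pair subtract $P_W-P_{W'}$ from $D$. This changes $\theta(D)$ by comparisons and makes every $n_W$ even. Now
\[
 D=\sum_W\Bigl(D_W-\frac{n_W}{2}H\Bigr),
\]
and \eqref{eq:proper} applies to each summand. Thus $\theta(D)=1$.

If $W$ and $W'$ meet $S$, choose $P_W$ and $P_{W'}$ over quadratic subfields. Their difference is defined over a field of degree at most four, so \eqref{eq:proper} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
If $\T=\varnothing$, then $J=0$. Otherwise choose
\begin{equation}\label{eq:base}
 W_0\in\T,\ \text{meeting $S$ if $S\ne\varnothing$,}\qquad\text{and put}\quad \B=\T_0\setminus\{W_0\}.
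\end{equation}
In both cases of the definition of $b(\Pat)$ we have $|\B|=b(\Pat)$. By Proposition~\ref{prop:generate}, the classes $c_{W,W_0}$ with $W\in\B$ generate $J$. The bound follows from \eqref{eq:KJ}.
\end{proof}

\section{A dyadic example}\label{sec:example}
Let $k=\Q(\sqrt{-3})$, in which $2$ is inert. Extend the dyadic valuation of $k$ to $k(x)$ by the Gauss rule $v(\sum a_ix^i)=\min v(a_i)$, and let $\Omega_*$ be the completion. Then $2$ is a uniformiser, $v(2)=1$, and the residue field is $\F_4(\bar x)$. Put
\[
 L_*=\Omega_*(\sqrt x,\sqrt{x+1},\sqrt{x+4}),\qquad Q_*=(-1,m),\quad m=(x+1)(x+4).
\]
Let $W_*$ be spanned by the square classes of $x+1$ and $x(x+4)$.

\begin{proposition}\label{prop:example}
The extension $L_*/\Omega_*$ is triquadratic and $Q_*$ is a division algebra. It is split by every plane, and by every line not contained in $W_*$. For planes $W$ and $W'$ with $W'\ne W_*$, we have $c_{W,W'}\ne1$ if and only if $W=W_*$.
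\end{proposition}
\begin{proof}
\emph{Step 1: the degree is eight and $[-x]\ne1$ in $\A(L_*/\Omega_*)$.}
The elements $\delta_\pm=1+\sqrt x\pm\sqrt{x+1}$ have product $2\sqrt x$ and sum $2(1+\sqrt x)$. So their valuations add up to $1$, while their sum has valuation at least $1$. This forces $v(\delta_\pm)=\frac12$.

The element $\eta=(\sqrt{x+4}+\sqrt x)/2$ satisfies $(\eta-\eta^{-1})^2=x$. Hence it is a unit, and $\bar x=(\bar\eta^4+1)/\bar\eta^2$ shows that $\bar\eta$ has degree four over $\F_4(\bar x)$. Since $[L_*:\Omega_*]\le8$, the degree is eight, the ramification index is two, and $\delta_+$ is a uniformiser of $L_*$.

The norm of $\delta_+$ is a square, because $\delta_+$ lies in a proper subfield. Every element of $\Omega_*^{\times2}\N_{L_*/\Omega_*}(L_*^\times)$ therefore has the form $g^2\N_{L_*/\Omega_*}(w)$ with $g\in\Omega_*^\times$ and $w$ a unit. As the ramification index is two, the residue of $\N_{L_*/\Omega_*}(w)$ is the square of the norm of $\bar w$. (Compute the determinant of multiplication by $w$ on $\mathcal O/2\mathcal O$ with the filtration by $\delta_+\mathcal O$, where $\mathcal O$ is the valuation ring of $L_*$.) Thus every unit in $\Omega_*^{\times2}\N_{L_*/\Omega_*}(L_*^\times)$ has square residue. The unit $-x$ does not.

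\smallskip
\emph{Step 2: $[-x]$ dies over every splitting field $E$ of $Q_*$ linearly disjoint from $L_*$.}
Let $K=E(s)$ with $s^2=x+1$, and let $u=2(1+s)$. Then
\[
 (s+1)^2-x=u,\qquad (s-1)^2-(x+4)=-u.
\]
Over $K$ we have $(-1,x+4)=Q_*=0$, so $-1$ is a norm from $K(\sqrt{x+4})$. Hence $u=yy'=zz'$, where $y=s+1+\sqrt x$, $z\in K(\sqrt{x+4})$, and primes denote conjugates over $K$. We now use the usual biquadratic norm identity (compare \cite[Section 5]{Xu}). The element $y+z$ is nonzero, since $y\notin K(\sqrt{x+4})$. Its norm to $K(\sqrt x)$ is
\[
 (y+z)(y+z')=y\tau,\qquad \tau=y+y'+z+z'\in K.
\]
Its norm to $K$ is then $u\tau^2$, and its norm to $E$ is $-4x\,\N_{K/E}(\tau)^2$. This proves the claim.

By Steps 1 and 2, $Q_*$ is not split over $\Omega_*$. Taking for $E$ the function field of its conic shows that the group $J$ for $Q_*$ is nonzero.

\smallskip
\emph{Step 3: splitting subspaces and comparisons.}
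The four classes outside $W_*$ are $d=x$, $x+4$, $x(x+1)$ and $m$. If $r^2=d$, then $m$ equals, respectively,
\[
 (r^2+1)(r^2+4),\qquad r^4-3r^2,\qquad (2x+2)^2-3r^2,\qquad r^2.
\]
Each expression is a sum of two squares in $\Omega_*(r)$, because $-3$ is a square and sums of two squares are closed under multiplication. So these four classes split $Q_*$.

Every plane other than $W_*$ contains one of them. These six planes therefore split $Q_*$, and all comparisons between them are trivial by Proposition~\ref{prop:generate}. But comparisons generate the nonzero group $J$. Hence $W_*$ also splits $Q_*$, and its comparison with the other planes, which is the same for all six, is nontrivial.
\end{proof}

\section{Approximation and sharpness}\label{sec:sharp}
Fix $V=\F_2^3$. A \emph{datum} over a field $E$ is a pair $(\psi,Q)$, where $\psi:V\to E^\times/E^{\times2}$ is linear and $Q$ is a quaternion algebra over $E$. A subspace $W\subseteq V$ \emph{splits} the datum if $E(\sqrt{\psi(W)})$ splits $Q$. Data can be restricted to extension fields, and restriction preserves splitting.

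The next lemma is in the spirit of Moret-Bailly's theorem \cite{MB} on points over extensions in which given places split. The case needed here requires only square roots.

\begin{lemma}\label{lem:approx}
Let $\Omega_1,\dots,\Omega_n$ be the completions of a field $F_0$ at pairwise inequivalent discrete valuations. For each $i$ let $(\psi_i,Q_i)$ be a datum over $\Omega_i$ with $Q_i$ division. There are a finite extension $F/F_0$, embeddings $F\hookrightarrow\Omega_i$ over $F_0$, and a datum over $F$ such that
\begin{enumerate}
\item its restriction to each $\Omega_i$ is isomorphic to $(\psi_i,Q_i)$;
\item it is split by every line or plane which splits all the $(\psi_i,Q_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A datum is given by five square classes: the values of $\psi$ on a basis and the two slots of $Q$. Square classes are open in $\Omega_i^\times$, so weak approximation gives a datum $(\psi,Q)$ over $F_0$ satisfying (1).

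Let $W$ be a line or plane which splits all the local data, and write $\psi(W)=\langle a,e\rangle$ with $a,e\in F_0^\times$, allowing $a=1$. For any extension $E/F_0$, the field $E(\sqrt a,\sqrt e)$ splits $Q$ if and only if there are pure quaternions $p,p'\in Q_E$, possibly zero, with
\begin{equation}\label{eq:criterion}
 pp'+p'p=0,\qquad e(p^2+ap'^2)\in E^{\times2}.
\end{equation}
Indeed, if \eqref{eq:criterion} holds, the pure quaternion $z=p+\sqrt a\,p'$ has square $\mu^2$ for some nonzero $\mu\in E(\sqrt a,\sqrt e)$, and $z-\mu$ is a zero divisor. Conversely, if $E(\sqrt a,\sqrt e)$ splits $Q$, then $Q_{E(\sqrt a)}$ contains a pure quaternion $z$ with $z^2=e$. This is clear if that algebra is split, and is the criterion for quadratic splitting fields otherwise \cite[Chapter III, Section 4]{Lam}. Write $z=p+\sqrt a\,p'$, with $p'=0$ if $a\in E^{\times2}$. Expanding $z^2=e$ gives \eqref{eq:criterion}.

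Choose a solution $(p_i,p_i')$ of \eqref{eq:criterion} over each $\Omega_i$. If $p_i=0$, replace it by a small nonzero pure quaternion anticommuting with $p_i'$; the pair is still a solution. Now $p_i^2\ne0$, since $Q_i$ is division. Choose pure $p,r\in Q$ close to $p_i,p_i'$ for all $i$, and put
\[
 p'=r-\frac{pr+rp}{2p^2}\,p.
\]
Then $p'$ anticommutes with $p$ and is close to $p_i'$ for all $i$. Hence the element $\lambda_W=e(p^2+ap'^2)$ of $F_0$ is a nonzero square in every $\Omega_i$.

Let $F$ be obtained from $F_0$ by adjoining all the $\sqrt{\lambda_W}$. It embeds in every $\Omega_i$ over $F_0$, and \eqref{eq:criterion} holds over $F$ for each $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
The pattern $\Pat=\{V\}$ has $b(\Pat)=0$, and we realise it directly. Take $F=\Q$ and $L=\Q(\sqrt{-1},\sqrt2,\sqrt3)=\Q(\zeta_{24})$. Let $Q$ be ramified exactly at $5,7,11,13,17,19,23$ and $\infty$ (see \cite[Chapter 14]{Voight}). The seven primes represent the seven involutions of $(\Z/24\Z)^\times$. So $L$ has local degree two at all eight places and splits $Q$. Each biquadratic subfield embeds in $\Q_\ell$ for one of the seven primes $\ell$, and so does not split $Q$.

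From now on $\Pat\ne\{V\}$, so the minimal members of $\Pat$ are lines or planes. If $b(\Pat)=0$, put $F_0=k$ and $\B=\varnothing$. Otherwise put $F_0=k(t)$ and choose $W_0$ and $\B$ as in \eqref{eq:base}. We prescribe two kinds of local data.

\smallskip
\emph{Subspaces outside the pattern.}
To the subspaces $U\notin\Pat$, including $U=0$, assign distinct finite places of $k$, giving the dyadic place to $U=0$. Let $\Omega_U$ be the completion of $k$ at the place assigned to $U$. If $F_0=k(t)$, send $t$ to a transcendental element of $\Omega_U$; then $\Omega_U$ is also a completion of $F_0$.

The square class group of $\Omega_U$ has dimension at least two, and at least three for $U=0$. There is a quaternion division algebra $Q_U$ over $\Omega_U$, and every quadratic extension splits it. For these facts see \cite[Chapter VI, Section 2]{Lam}. Choose $\psi_U$ with kernel $U$. A subspace splits $(\psi_U,Q_U)$ exactly when it is not contained in $U$. So every member of $\Pat$ splits this datum, and $U$ does not.

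\smallskip
\emph{Planes in $\B$.}
To the planes $W\in\B$ assign distinct integers $n_W$. Let $\Omega_W$ be the completion of $k(t)$ for the dyadic Gauss valuation in the variable $x=2^{n_W}t$. It is a copy of $\Omega_*$. Take $Q_W=Q_*$, and let $\psi_W:V\to V_{L_*}$ be an isomorphism carrying $W$ to $W_*$. Since $W$ does not meet $S$, Proposition~\ref{prop:example} shows that every member of $\Pat$ splits this datum.

\smallskip
The valuations chosen are pairwise inequivalent. Those of the first kind have finite residue fields and distinct restrictions to $k$. Those of the second kind have infinite residue fields and distinct ratios $v(t)/v(2)=-n_W$. Let $F$ and $(\psi,Q)$ be given by Lemma~\ref{lem:approx}, and put $L=F(\sqrt{\psi(V)})$.

Restriction to $\Omega_0$ shows that $\psi$ is injective and $Q$ is division. So $L/F$ is triquadratic, and we identify $V$ with $V_L$ by $\psi$. Every member of $\Pat$ splits $Q$, by part (2) of the lemma. No $U\notin\Pat$ does, as restriction to $\Omega_U$ shows. Thus $Q$ has pattern $\Pat$.

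For $W,W'\in\B$, Proposition~\ref{prop:example} shows that $c_{W',W_0}$ has nontrivial restriction to $\Omega_W$ if and only if $W'=W$. The $b(\Pat)$ generators $c_{W',W_0}$ of $J$ are therefore independent.

By \eqref{eq:KJ}, it remains to check that $J\subseteq\Lam(L/F)$. Let $[c]\in J$ and $d\in V_L$. The class $[c]$ becomes trivial over $F(C)$ by definition. It also becomes trivial over $\Omega_0$, because every line splits $Q$ there and so all comparisons vanish. Hence $(d,c)$ splits over both fields. The kernel of $\Br(F)\to\Br(F(C))$ is $\{0,Q\}$ by the theorem of Witt and Amitsur \cite[Section 5.4]{GS}, and $\Omega_0$ does not split $Q$. Therefore $(d,c)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:least}]
Transcendence degree one suffices by Theorem~\ref{thm:main}. Degree zero does not, because $\Lam(L/F)=0$ when $F$ is a number field \cite[Theorem 3.7]{STW}. The largest value of $b(\Pat)$ is six, for the pattern consisting of $V$ and the seven planes.
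\end{proof}

\begin{remark}
Examples of transcendence degree exactly two, as in \cite{Xu}, are obtained by adjoining a variable to $F$. This preserves the pattern and is injective on $\A(L/F)$, so equality persists. The same holds for any larger number of variables.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BR} K. J. Becher and R. Rasson, Constructing non-$R$-trivial proper projective similitudes in low transcendence degree, arXiv:2612.00405 (2026).
\bibitem{Gille} P. Gille, Examples of non-rational varieties of adjoint groups, \emph{J. Algebra} \textbf{193} (1997), 728--747.
\bibitem{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, second edition, Cambridge University Press, Cambridge, 2017.
\bibitem{Jacob} B. Jacob, Quadratic forms over dyadic valued fields I, the graded Witt ring, \emph{Pacific J. Math.} \textbf{126} (1987), 21--79.
\bibitem{Lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Graduate Studies in Mathematics, vol. 67, American Mathematical Society, Providence, RI, 2005.
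\bibitem{MB} L. Moret-Bailly, Groupes de Picard et probl\`emes de Skolem. II, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{22} (1989), 181--194.
\bibitem{STW} D. B. Shapiro, J.-P. Tignol and A. R. Wadsworth, Witt rings and Brauer groups under multiquadratic extensions. II, \emph{J. Algebra} \textbf{78} (1982), 58--90.
\bibitem{Siv} A. S. Sivatski, On the homology groups of the Brauer complex for a triquadratic field extension, \emph{Math. Nachr.} \textbf{291} (2018), 518--538.
\bibitem{Tignol} J.-P. Tignol, Corps \`a involution neutralis\'es par une extension ab\'elienne \'el\'ementaire, in \emph{Groupe de Brauer}, Lecture Notes in Mathematics, vol. 844, Springer, Berlin, 1981, pp. 1--34.
\bibitem{Voight} J. Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics, vol. 288, Springer, Cham, 2021.
\bibitem{Xu} S. Xu, Norm descent and Tignol homology over quadric function fields, arXiv:2611.36540 (2026).
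\end{thebibliography}
\end{document}
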